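\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem*{Notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\FonP}[1]{$(\mathrm{P}_{#1})$}
\newcommand{\Order}{\mathcal{O}}
\newcommand{\ideal}{\mathfrak{a}}
\newcommand{\maxid}{\mathfrak{p}}
\newcommand{\Quad}{\mathcal{Q}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\title[Fontaine's property (P$_{m}$) over henselian fields]
	{Fontaine's property (P$_{m}$) \\ over henselian valued fields of rank one}
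\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine for which real numbers $m$ a finite separable extension of henselian discrete valuation fields satisfies Fontaine's property (P$_{m}$), without assuming that the extension is Galois or that the residue field is perfect. The same answer holds for defectless extensions of henselian fields of rank one. For extensions with defect, we prove all but one of the implications and disprove the remaining one.
\end{abstract}

\maketitle


\section{Introduction}
Let $K$ be a field that is henselian for a non-trivial valuation $v \colon K^{\times} \to \R$, with residue field $k$ of characteristic $p > 0$. The valuation need not be discrete and $k$ need not be perfect. If $v$ is discrete, we normalize it by $v(K^{\times}) = \Z$. For a valued extension $E$ of $K$ and $m \ge 0$, write $\Order_{E}$ for the valuation ring and put $\ideal_{E}^{m} = \{x \in \Order_{E} \mid v(x) \ge m\}$. Fontaine \cite{Fon85} introduced the following property of a finite extension $L / K$ as a tool for bounding ramification:
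\begin{itemize}
	\item[\FonP{m}]
	Every algebraic extension $E / K$ that admits an $\Order_{K}$-algebra homomorphism $\Order_{L} \to \Order_{E} / \ideal_{E}^{m}$ admits a $K$-embedding $L \to E$.
\end{itemize}
An inseparable extension never has this property, because the separable closure of $K$ is dense in the algebraic closure. So let $L / K$ be separable, and let $u_{L / K}$ be its maximal upper ramification break (see Notation below). We say that $L / K$ is wild if $u_{L / K} > 1$ when $v$ is discrete, and if $u_{L / K} > 0$ when $v$ is not discrete.

Earlier results concern Galois extensions of complete discrete valuation fields. For perfect $k$, Fontaine \cite[Proposition 1.5]{Fon85} showed that \FonP{m} holds for $m > u_{L / K}$, and Yoshida \cite{Yos10} showed that it fails for $m < u_{L / K}$. Still for perfect $k$, Suzuki and Yoshida \cite[Theorem 1.1]{SY} proved that a wild extension satisfies \FonP{m} at $m = u_{L / K}$ exactly when
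\begin{equation}
	\tag{$*$}
	\text{no finite extension of $k$ has a Galois extension of degree $p$.}
\end{equation}
For imperfect $k$, Yoshida proved that \FonP{m} holds for $m > u_{L / K}$, and that it fails for $m < u_{L / K}$ provided the residue extension is separable. He left open whether $u_{L / K}$ is the threshold in general (\cite[\S 4.1]{Yos10}).

The following theorem answers this question and also settles the case $m = u_{L / K}$ for every defectless extension, Galois or not. Recall that $L / K$ is defectless if its degree is the product of its ramification index and its residue degree. This is automatic when $v$ is discrete.

\begin{Thm}
	\label{Thm:Main}
	Let $K$ be as above and let $L \ne K$ be a finite separable extension of $K$. Put $u = u_{L / K}$.
	\begin{enumerate}
		\item \label{Main:Threshold}
		$L / K$ satisfies \FonP{m} for every $m > u$ and for no $m < u$.
		\item \label{Main:Tame}
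		If $L / K$ is not wild, then it does not satisfy \FonP{u}.
		\item \label{Main:If}
		If $L / K$ is wild and $(*)$ holds, then $L / K$ satisfies \FonP{u}.
		\item \label{Main:OnlyIf}
		If $L / K$ is wild and defectless and satisfies \FonP{u}, then $(*)$ holds.
	\end{enumerate}
\end{Thm}

It is natural to expect (\ref{Main:OnlyIf}) to hold without the hypothesis on the defect. This turns out to be false.

\begin{Thm}
	\label{Thm:Defect}
	For every prime $p$, there exist a field $K$ as above whose residue field is a rational function field over $\F_{p}$, and a wild Galois extension $L / K$ of degree $p^{2}$ that satisfies \FonP{m} for $m = u_{L / K}$.
\end{Thm}

The proof in \cite{SY} uses a single generator of $\Order_{L}$ and the local class field theory of Serre and Hazewinkel. Neither is available here, and we argue geometrically. As an illustration, suppose that $v$ is discrete, $k$ is separably closed and $L / K$ is wild. Write $\Order_{L} = \Order_{K}[x_{1}, \dots, x_{r}] / (f_{1}, \dots, f_{r})$. A homomorphism $\Order_{L} \to \Order_{E} / \ideal_{E}^{u}$ is given by a point $\ell \in \Order_{E}^{r}$ with $v(f(\ell)) \ge u$. The equation
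\[
	f(x) = s f(\ell)
\]
defines a covering of the disc $|s| \le 1$. We show that it is \'etale and has \'etale reduction. The absolute Galois group of $E$ acts on the reduction by deck transformations and fixes a point over $s = 1$. Therefore it fixes a point over $s = 0$, which is an embedding $L \to E$. In the other direction, we obtain fields $E$ that violate \FonP{m} by constructing rational points on such coverings.

These coverings are slices of the tubular neighborhoods of Abbes and Saito \cite{AS02}. For discrete $v$, their \'etale reduction at the break is a basic feature of that theory; see also \cite{Sai20}. The translation of \FonP{m} into a statement on rational points appears in \cite[\S 4]{Yos10}, together with a form of Krasner's lemma due to Hiranouchi and Taguchi. For non-discrete $v$, the algebra $\Order_{L}$ need not be finitely generated, and we use a theorem of Gabber and Ramero on the cotangent complex to find a substitute for $f$.

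The paper is arranged as follows. In Section \ref{Sect:Red}, we construct the coverings and treat the case $m > u$. Section \ref{Sect:Prelim} collects results on \'etale coverings of polydiscs and on wild inertia. We prove assertion (\ref{Main:If}) in Section \ref{Sect:If} and finish the proof of Theorem \ref{Thm:Main} in Section \ref{Sect:OnlyIf}. Theorem \ref{Thm:Defect} is proved in Section \ref{Sect:Defect}.

\begin{Notation}
Fix an algebraic closure $\Kbar$ of $K$ containing $L$, with completion $C$ and residue field $\kbar$. Put $|x| = \exp(-v(x))$. The valuation of a vector or a matrix is the least valuation of its entries. For $K \subset E \subset \Kbar$, let $\maxid_{E}$ be the maximal ideal of $\Order_{E}$, and let $G_{E} = \Aut(\Kbar / E) \supset I_{E} \supset P_{E}$ be the absolute Galois group, the inertia group and the wild inertia group. The closed unit disc over $C$ is denoted by $\D$. A finite covering is split if it is a disjoint union of copies of its base.

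Put $n = [L : K]$ and $r = n - 1$. Let $W$ be the $r$-dimensional affine space over $K$ whose $E$-points are the $K$-linear maps $\ell \colon L \to E$ with $\ell(1) = 1$. Let $\Quad$ be the set of the functions
\[
	q_{x, y}(\ell) = \ell(x y) - \ell(x) \ell(y) \qquad (x, y \in \Order_{L})
\]
on $W$. Their common zeros form the set $\Lambda$ of the $n$ embeddings of $L$ into $\Kbar$ over $K$. We write $\omega \in \Lambda$ for the inclusion.

An order is an $\Order_{K}$-subalgebra $B \subset \Order_{L}$ that spans $L$ and is finitely generated as a module. It has a basis containing $1$. For positive $m \in v(C^{\times})$, let $X_{B}^{m} \subset W_{C}$ be the affinoid defined by $\ell(B) \subset \Order_{C}$ and $v(q_{x, y}(\ell)) \ge m$ for $x, y \in B$. We define $u_{L / K}$ as the infimum of those $m$ for which, for some order $B$, the points of $\Lambda$ lie in distinct connected components of $X_{B}^{m}$.

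If $v$ is discrete, then $\Order_{L}$ is the largest order and $u_{L / K}$ is the conductor of Abbes and Saito. By \cite[\S 3]{AS02}, two points of $\Lambda$ lie in the same component of $X_{\Order_{L}}^{m}$ if and only if they are conjugate under the ramification group $G_{K}^{m}$. Moreover $G_{K}^{m} = I_{K}$ for $0 < m \le 1$, and the groups $G_{K}^{m}$ with $m > 1$ topologically generate $P_{K}$. For perfect $k$ and Galois $L / K$, we recover the number $u_{L / K}$ of \cite{Fon85} and \cite{SY}. For non-discrete $v$, the passage to the limit over orders follows Kato and Thatte \cite{KT}.
\end{Notation}


\section{Reduction to coverings of polydiscs}
\label{Sect:Red}
We keep the notation of Theorem \ref{Thm:Main}. The tangent space of $W_{C}$ is the space $V$ of $K$-linear maps $w \colon L \to C$ with $w(1) = 0$. For $w \in V$, and for $\ell \in W(C)$ with $\ell(\Order_{L}) \subset \Order_{C}$, put
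\[
	v(w) = \inf_{x \in \Order_{L}} v(w(x)),
	\qquad
	\mu(\ell) = \inf_{q \in \Quad} v(q(\ell)).
\]
Since the trace form is non-degenerate, $\Order_{L}$ has bounded coordinates in any $K$-basis of $L$. Hence $v$ is a norm on $V$; all our norms are written additively. A point $\ell \in W(E)$ with $\mu(\ell) \ge m$ induces an $\Order_{K}$-algebra homomorphism $\Order_{L} \to \Order_{E} / \ideal_{E}^{m}$.

We use three elementary facts. In them $t > 0$ is arbitrary, and $t = 0$ is also allowed if $v$ is discrete.
\begin{itemize}
	\item[(A)]
	A bounded spanning subset of a finite-dimensional vector space over $K$ or $L$ contains a basis in which all its elements have coordinates of valuation $\ge -t$. Indeed, choose a basis of nearly maximal determinant and use Cramer's rule.
	\item[(B)]
	There are an order $B$ and $\alpha \in \Order_{K}$ with $v(\alpha) \le t$ and $\alpha \Order_{L} \subset B$. This follows from (A).
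	\item[(C)]
	Let $\eta \colon \Order_{L} \to \Order_{E} / \ideal_{E}^{m}$ be an $\Order_{K}$-algebra homomorphism and $t < m$. Then some $\ell \in W(E)$ is congruent to $\eta$ modulo $\ideal_{E}^{m - t}$ on $\Order_{L}$, so that $\mu(\ell) \ge m - t$. Indeed, take $B$ as in (B) and lift $\eta|_{B}$ linearly.
\end{itemize}

\begin{Lem}
	\label{Lem:Close}
	Let $K \subset F_{0} \subset F$ be finite separable extensions, let $d = [F : F_{0}]$, and let $\tau \colon F_{0} \to \Kbar$ be a $K$-embedding. Suppose that a ring homomorphism $\varphi \colon \Order_{F} \to \Order_{C} / \ideal_{C}^{m}$ agrees with $\tau$ on $\Order_{F_{0}}$. Then $\varphi$ is congruent modulo $\ideal_{C}^{m / d}$ to an embedding of $F$ extending $\tau$.
\end{Lem}

\begin{proof}
The extensions $\sigma_{1}, \dots, \sigma_{d}$ of $\tau$ embed $M = \Order_{F} \otimes_{\Order_{F_{0}}, \tau} \Order_{C}$ into $\Order_{C}^{d}$. Hence every $x \in M$ satisfies $\prod_{i} (x - \sigma_{i}(x)) = 0$. Extending $\varphi$ to $M$ and applying it to this equation, we see that $M$ is the union of the $d$ submodules $\{x \mid \varphi(x) \equiv \sigma_{i}(x) \bmod \ideal_{C}^{m / d}\}$. A module over a local ring with infinite residue field is not a finite union of proper submodules.
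\end{proof}

Fix a real number $c > 0$ and $\delta \in v(C^{\times})$ with $0 < \delta \le c / (4 n)$. Put $\eps = 0$ if $v$ is discrete. Otherwise let $\eps$ be any number with $0 < \eps < \delta / 10$. Apply (A) with $t = \delta$ to the image of $\Order_{L}$ in $L / K$, obtaining $b_{1}, \dots, b_{r} \in \Order_{L}$, and consider the polydisc
\[
	U = \{\ell \in W_{C} \mid v(\ell(b_{i}) - b_{i}) \ge 2 \delta \text{ for all } i\}.
\]
We have $v(\ell - \omega) \ge \delta$ on $U$. Any two $G_{K}$-conjugates of $U$ are equal or disjoint. By Lemma \ref{Lem:Close},
\begin{equation}
	\label{Eq:Close}
	\mu(\ell) \ge c - \delta
	\implies
	v(\ell - \omega') \ge 3 \delta \text{ for some } \omega' \in \Lambda.
\end{equation}
In particular such an $\ell$ lies in a conjugate of $U$.

The next proposition replaces the infinite set $\Quad$ by $r$ equations. By (A), we can choose $f = (f_{1}, \dots, f_{r}) \in \Quad^{r}$ such that the differential $J = d f_{\omega} \colon V \to C^{r}$ is invertible and
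\[
	d q_{\omega} = h_{q} J \quad \text{with} \quad h_{q} \in L^{r}, \ v(h_{q}) \ge -\eps
	\qquad (q \in \Quad).
\]
Define a norm on $C^{r}$ by $\nu(z) = \inf_{q} v(h_{q} z)$. Then
\[
	v(z) - \eps \le \nu(z) \le v(z), \qquad v(J w) \ge v(w).
\]

\begin{Prop}
	\label{Prop:Eq}
	Let $\ell \in U$.
	\begin{enumerate}
		\item \label{Eq:Value}
		We have $\mu(\ell) = \nu(f(\ell))$.
		\item \label{Eq:Deriv}
		If $w \in V$ and $d f_{\ell}(w) = 0$, then $v(d q_{\ell}(w)) \ge \mu(\ell) + v(w) - \eps$ for all $q \in \Quad$.
		\item \label{Eq:Diag}
		If $L / K$ is defectless, then $f$ can be chosen so that $\nu(z) = \min_{i} (v(z_{i}) - \kappa_{i})$ for some $\kappa_{i} \in v(L^{\times}) \cap [0, \eps]$.
	\end{enumerate}
\end{Prop}

\begin{proof}
Let $A$ be the $\Order_{K}$-algebra of functions on $W$ generated by the functions $\ell \mapsto \ell(x)$ for $x \in \Order_{L}$. It is a filtered union of polynomial rings, one for each order. Evaluation at $\omega$ maps $A$ onto $\Order_{L}$, and the kernel $I$ is generated by $\Quad$. By a theorem of Gabber and Ramero (\cite[\S 6.3]{GR03}; see also \cite[Theorem 4.3.1]{Mae26}), the first homology of the cotangent complex of $\Order_{L} / \Order_{K}$ vanishes. This means that $I / I^{2} \to \Omega^{1}_{A / \Order_{K}} \otimes_{A} \Order_{L}$ is injective. It remains so after the flat base change $\Order_{L} \to \Order_{C}$, and its target is torsion-free.

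Given $q \in \Quad$, choose $\alpha \in \Order_{C}$ with $v(\alpha) \le \eps$ and $v(\alpha h_{q}) \ge 0$. The element $\alpha (q - h_{q} f)$ of $I \otimes \Order_{C}$ has zero differential at $\omega$. Hence
\begin{equation}
	\label{Eq:Relation}
	\alpha (q - h_{q} f) = \sum_{j} g_{j} q_{j},
	\qquad q_{j} \in \Quad, \quad g_{j} \in A \otimes \Order_{C}, \quad g_{j}(\omega) = 0.
\end{equation}
We have $v(g_{j}(\ell)) \ge \delta$. So $v(q(\ell) - h_{q} f(\ell)) \ge \mu(\ell) + \delta - \eps$ for all $q$, which gives (\ref{Eq:Value}). For (\ref{Eq:Deriv}), put $\mu' = \inf_{q} v(d q_{\ell}(w))$. Differentiating \eqref{Eq:Relation} gives
\[
	\mu' \ge \min \{\mu' + \delta, \ \mu(\ell) + v(w)\} - \eps,
\]
and the assertion follows since $\delta > \eps$.

Assertion (\ref{Eq:Diag}) is trivial if $v$ is discrete. Otherwise, since $L / K$ is defectless, $L$ has a basis $x_{1}, \dots, x_{n}$ with $v(\sum \alpha_{j} x_{j}) = \min v(\alpha_{j} x_{j})$ for all $\alpha_{j} \in K$. Scale it so that $0 \le v(x_{j}) \le \eps / 2$, and give $q_{x_{j}, x_{l}}$ the weight $v(x_{j} x_{l})$. Among these functions choose $f_{1}, \dots, f_{r}$, of weights $\kappa_{1}, \dots, \kappa_{r}$, so as to minimize $v(\det J) - \sum \kappa_{i}$. By Cramer's rule and the bilinearity of $q_{x, y}$, the $i$-th entry of every $h_{q}$ has valuation $\ge -\kappa_{i}$. On the other hand, $\Quad$ contains multiples $\alpha f_{i}$ with $v(\alpha)$ arbitrarily close to $-\kappa_{i}$. This proves (\ref{Eq:Diag}).
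\end{proof}

If $L / K$ is defectless, we choose $f$ as in (\ref{Eq:Diag}). If not, we put $\kappa_{i} = 0$. For vectors $z^{1}, \dots, z^{j} \in C^{r}$ with $\nu(z^{i}) \ge c - \delta$, define the affinoid
\[
	Y(z^{1}, \dots, z^{j})
	= \{(\ell, s) \in U \times \D^{j} \mid f(\ell) = s_{1} z^{1} + \dots + s_{j} z^{j}\}.
\]
Since $f$ is defined over $K$, an element $\sigma \in G_{K}$ with $\sigma U = U$ carries $Y(z)$ to $Y(\sigma z)$.

\begin{Prop}
	\label{Prop:Finite}
	The affinoid $Y = Y(z^{1}, \dots, z^{j})$ is finite and flat over $\D^{j}$. Its fiber over $0$ is reduced and equal to $\Lambda \cap U$. Suppose that some morphism $Y \to U$ is the inclusion on this fiber and has image in $\{\mu \ge m\}$ for some $m > u$. Then $Y$ is split. In particular, $Y$ is split if $\nu(z^{i}) > u$ for all $i$.
\end{Prop}

\begin{proof}
We have $\mu(\ell) \ge c - \delta$ on $Y$. Identify $U$ with $\D^{r}$. By \eqref{Eq:Close}, each coordinate of $U$ takes only finitely many residues on $Y$. So some monic polynomial over $\Order_{C}$ in this coordinate is topologically nilpotent on $Y$. By the topological Nakayama lemma, $Y$ is finite over $\D^{j}$. It is cut out by $r$ equations, hence is Cohen--Macaulay of pure dimension $j$, hence is flat over $\D^{j}$.

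The fiber over $0$ is $\Lambda \cap U$ by Proposition \ref{Prop:Eq} (\ref{Eq:Value}). By Proposition \ref{Prop:Eq} (\ref{Eq:Deriv}), a tangent vector to this fiber is a $K$-derivation of $L$, and so is zero. Finally, a morphism as in the statement factors through some $X_{B}^{m'}$ that separates the points of $\Lambda$. Then every connected component of $Y$ has degree one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} for $m > u$ and for non-wild extensions]
Let $m > u$ and let $\eta \colon \Order_{L} \to \Order_{E} / \ideal_{E}^{m}$ be given. Take $c = m$ and $\eps < m - u$. By (C), there is $\ell \in W(E)$ with $\mu(\ell) \ge m - \eps$. After replacing $E$ by a conjugate, we may assume $\ell \in U$. Then $G_{E}$ stabilizes $U$. The covering $Y(f(\ell))$ is split, and its sheet through $(\ell, 1)$ is stable under $G_{E}$. The point of this sheet over $0$ is an embedding $L \to E$.

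Suppose that $L / K$ is not wild. If $u = 0$, then $E = K$ violates \FonP{u}. Otherwise $v$ is discrete, $u = 1$, and $L / K$ is tame but not unramified. Its maximal unramified subextension $E$ then violates \FonP{1}, since $\Order_{E} / \ideal_{E}^{1}$ is the residue field of $L$. A fortiori \FonP{m} fails for $m < u$.
\end{proof}

From now until the end of Section \ref{Sect:OnlyIf}, we assume that $L / K$ is wild and take $c = u$. If $v$ is discrete, we also require $u - \delta > 1$.

\begin{Prop}
	\label{Prop:Etale}
	The coverings $Y(z^{1}, \dots, z^{j}) \to \D^{j}$ are \'etale.
\end{Prop}

\begin{proof}
We first bound the annihilator of $\Omega^{1}_{\Order_{L} / \Order_{K}}$. Let $\e_{1}, \dots, \e_{r}$ be the standard basis of $C^{r}$ and put $w_{i} = J^{-1} \e_{i}$. If $v(\beta) > u + \eps$, then $Y(\beta \e_{i})$ is split. Its section $\xi \colon \D \to U$ through $\omega$ has derivative $\beta w_{i}$ at $0$. For $x \in \Order_{L}$, Lemma \ref{Lem:Close} shows that the function $s \mapsto \xi(s)(x)$ takes only finitely many values modulo $\ideal_{C}^{u / n}$. So its non-constant Taylor coefficients lie in $\ideal_{C}^{u / n}$. It follows that
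\[
	v(w_{i}) \ge u / n - u - \eps \ge -(u - 4 \delta + \eps).
\]
The differential at $\omega$ of $\ell \mapsto \ell(x)$ is $\sum_{i} w_{i}(x) (d f_{i})_{\omega}$, and $w_{i}(x) \in L$. Therefore $\Omega^{1}_{\Order_{L} / \Order_{K}}$ is killed by some $\lambda \in \Order_{L}$ with $v(\lambda) \le u - 4 \delta + 2 \eps$. If $v$ is not discrete, we can take $\lambda \in \Order_{K}$.

Now let $\ell \in U$ satisfy $\mu(\ell) \ge u - \delta$. We have $v(\ell(\lambda)) = v(\lambda)$. This is clear if $\lambda \in \Order_{K}$. If $v$ is discrete, let $\pi$ be a prime element of $L$ and $e$ the ramification index of $L / K$. Then $\pi^{e}$ is a unit times a prime element of $K$, and $\ell$ is a homomorphism modulo $\ideal_{C}^{u - \delta}$ with $u - \delta > 1$. So $v(\ell(\pi)) = 1 / e$, and the equality follows because $v(\lambda) < u - \delta$.

Suppose that $d f_{\ell}(w) = 0$ for some $w \ne 0$, scaled so that $0 \le v(w) \le \eps$. By Proposition \ref{Prop:Eq} (\ref{Eq:Deriv}), $w$ induces an $\Order_{K}$-derivation $\Order_{L} \to \Order_{C} / \ideal_{C}^{u - \delta - \eps}$, where $\Order_{L}$ acts on the target through $\ell$. This derivation is killed by $\ell(\lambda)$. Hence
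\[
	u - \delta - \eps \le v(\lambda) + v(w) \le u - 4 \delta + 3 \eps,
\]
which is false. So $d f_{\ell}$ is invertible.
\end{proof}

\begin{Prop}
	\label{Prop:NonSplit}
	Let $m \in v(C^{\times})$ with $u - \delta + \eps \le m < u$, and let $\beta_{i} \in C$ have valuation $m + \kappa_{i}$. Then $Y(\beta_{1} \e_{1}, \dots, \beta_{r} \e_{r})$ is not split.
\end{Prop}

\begin{proof}
This covering is a subdomain of $U$ containing $U \cap \{\mu \ge m\}$. Choose $m' \in v(C^{\times})$ with $m < m' < u$, and take $B$ as in (B) with $t = (m' - m) / 2$. For $\ell \in X_{B}^{m'}$ we have $v(q(\ell)) \ge m$ for all $q \in \Quad$. As $\ell$ is bounded on $\Order_{L}$, the inequalities for the $q_{x, x}$ force $\ell(\Order_{L}) \subset \Order_{C}$. By \eqref{Eq:Close}, $X_{B}^{m'}$ is covered by the conjugates of $U$. Hence the connected component of $\omega$ in $X_{B}^{m'}$ lies in our covering. If the covering were split, this component would contain no other point of $\Lambda$. By conjugation $X_{B}^{m'}$ would separate all points of $\Lambda$, contrary to $m' < u$.
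\end{proof}


\section{Preliminary results on \'etale coverings and wild inertia}
\label{Sect:Prelim}
For a reduced affinoid $Y$ over $C$, let $\Order(Y)^{\circ}$ be the ring of power-bounded functions and $\tilde{Y}$ the canonical reduction. We use the following known results.
\begin{itemize}
	\item
	The ring $\Order(Y)^{\circ}$ is topologically of finite presentation over $\Order_{C}$ with special fiber $\tilde{Y}$, and finite morphisms have finite reductions (\cite[\S\S 6.3--6.4]{BGR84}).
	\item
	If $Y$ is equidimensional, then the inverse image in $Y$ of a closed point of $\tilde{Y}$ is connected (\cite[Satz 6.1]{Bos77}).
	\item
	A point of type $3$ of a smooth Berkovich curve over $C$ without boundary has an open annulus as a neighborhood (\cite[\S 3.6]{Ber93}).
\end{itemize}

\begin{Prop}
	\label{Prop:Disc}
	Let $Y \to \D^{j}$ be a finite \'etale covering and $S$ its fiber over $0$. For $a \in \Order_{C}^{j}$, let $Y_{a} \to \D$ be its pullback by $s \mapsto s a$.
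	\begin{enumerate}
		\item \label{Disc:Radius}
		If $Y$ is not split, then for some non-zero $\beta \in \Order_{C}$ the pullback of $Y$ by $s \mapsto \beta s$ is not split, but is split over the open unit polydisc.
	\end{enumerate}
	Suppose now that $Y$ is split over the open unit polydisc.
	\begin{enumerate}
		\setcounter{enumi}{1}
		\item \label{Disc:Etale}
		If $j = 1$, then $\Order(Y)^{\circ}$ is finite \'etale over $\Order_{C} \langle s \rangle$.
		\item \label{Disc:Lines}
		The partition of $S$ by the connected components of $Y_{a}$ depends only on the residue $\bar{a} \in \kbar^{j}$. If $Y$ is not split, then some $Y_{a}$ is not split.
	\end{enumerate}
\end{Prop}

\begin{proof}
The proof applies over any complete algebraically closed extension of $C$. Let $C'$ be the completed algebraic closure of $C(t_{1}, \dots, t_{j})$ with the Gauss valuation, and let $Y'$ be the covering $Y_{(t_{1}, \dots, t_{j})}$ over $C'$. A covering is split over a polydisc around $0$ if and only if the Taylor series of its formal sections at $0$ converge there. So $Y$ and $Y'$ are split for the same radii.

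(\ref{Disc:Radius}).
Since $|C'| = |C|$, we may assume $j = 1$. Let $\rho > 0$ be the supremum of the radii of the closed discs around $0$ over which $Y$ is split. If $\rho = 1$, take $\beta = 1$. Suppose that $\rho < 1$, and let $Y_{\le \rho}$ be the inverse image of the Berkovich disc $|s| \le \rho$. The points of $S$ cannot lie in distinct components of $Y_{\le \rho}$, since by compactness the same would then hold for a larger radius. It remains to show that $\rho \in |C^{\times}|$.

If not, $Y_{\le \rho}$ consists of one open disc for each point of $S$ and of finitely many points of type $3$ with $|s| = \rho$. Each of these points has an annular neighborhood on which $s$ is invertible. On it $|s|$ is a monomial in the absolute value of the coordinate, so the locus $|s| < \rho$ is connected. Thus each of these points lies in the closure of at most one of the open discs. Then the points of $S$ lie in distinct components, a contradiction.

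(\ref{Disc:Etale}).
By Bosch's connectedness theorem, the points of $S$ have distinct images in $\tilde{Y}$; this holds for every $j$. For $j = 1$, the ring $\Order(\tilde{Y})$ is finite and torsion-free over $\kbar[s]$, so $\Order(Y)^{\circ}$ is finite free over $\Order_{C} \langle s \rangle$. Its discriminant is a unit of $C \langle s \rangle$ whose value at $0$ is a unit of $\Order_{C}$. Hence it is a unit of $\Order_{C} \langle s \rangle$.

(\ref{Disc:Lines}).
Choose a function in $\Order(Y)^{\circ}$ with distinct residues at the points of $S$. Let $\chi(s, X) \in \kbar[s_{1}, \dots, s_{j}][X]$ be the reduction of its characteristic polynomial. Then $\chi(0, X)$ is separable. By (\ref{Disc:Etale}), $\tilde{Y}_{a}$ is the normalization of the curve $\chi(s \bar{a}, X) = 0$. This gives the first assertion.

Suppose that every $Y_{a}$ is split. Each root of $\chi$ in $\kbar[[s_{1}, \dots, s_{j}]]$ then restricts, on every line through $0$, to a polynomial of degree at most the total degree of $\chi$. So each root is a polynomial. Then $\tilde{Y}'$ is split, hence so are $Y'$ and $Y$.
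\end{proof}

In the situation of (\ref{Disc:Etale}), the connected components of $Y$ correspond to those of $\tilde{Y}$, and the fiber of $Y$ over $s \in \Order_{C}$ maps bijectively to the fiber of $\tilde{Y}$ over $\bar{s}$. If $Y = Y(z)$, then an element of $I_{K}$ that fixes $z$ and stabilizes $U$ acts on $\tilde{Y} \to \A^{1}_{\kbar}$ as a deck transformation. The next lemma supplies elements of $P_{K}$ that move the points of the fiber over $0$.

\begin{Lem}
	\label{Lem:Trans}
	Suppose that $\omega_{1}, \omega_{2} \in \Lambda \cap U$ lie in the same connected component of some $Y(z)$. Let $F / K$ be a finite Galois extension containing $L$. Then there are $\sigma \in P_{K}$ and $\delta' > 0$ such that $\sigma \omega_{1} = \omega_{2}$ and $v(\sigma x - x) \ge v(x) + \delta'$ for all $x \in F$. In particular $\sigma U = U$.
\end{Lem}

\begin{proof}
If $v$ is discrete, then $Y(z)$ maps to $X_{\Order_{L}}^{m}$ for some $m > 1$. So $\omega_{1}$ and $\omega_{2}$ are conjugate under $P_{K}$, and we take for $\delta'$ the valuation of a prime element of $F$.

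Otherwise, note that $\omega_{1} \equiv \omega_{2} \bmod \ideal_{C}^{\delta}$. Apply Lemma \ref{Lem:Close} with $F_{0} = \omega_{1}(L)$, $\tau = \omega_{2} \omega_{1}^{-1}$ and $\varphi$ the inclusion modulo $\ideal_{C}^{\delta}$. We obtain $\sigma \in \Gal(F / K)$ and $\delta' > 0$ with $\sigma \omega_{1} = \omega_{2}$ and $v(\sigma x - x) \ge \delta'$ on $\Order_{F}$. Since $v(K^{\times})$ is dense, scaling gives the required inequality. Hence $\sigma$ lies in the wild inertia group of $F / K$ and lifts to $P_{K}$.
\end{proof}

\begin{Lem}
	\label{Lem:Perfectoid}
	Let $E \subset \Kbar$ be the fixed field of a topologically finitely generated closed subgroup of $P_{K}$. Then $E$ has the same residue field and value group as $C$. For every finite extension $E' / E$ and $t > 0$, there is $\lambda \in E'$ of trace $1$ with $v(\lambda) > -t$.
\end{Lem}

\begin{proof}
A perfectoid field has perfect residue field and $p$-divisible value group, and its maximal ideal consists of traces of integers from any given finite extension (\cite[\S 6.6]{GR03}, \cite[\S\S 3, 5]{Sch12}). Since $E$ is henselian and contains the maximal tame extension of $K$, it suffices to show that its completion is perfectoid. In characteristic $p$, the field $E$ is perfect and there is nothing to prove.

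In characteristic $0$, the group $E^{\times} / E^{\times p}$ is finite by Kummer theory. Let $x \in \maxid_{E}$. As the residue field is infinite, there are $\alpha, \beta \in \Order_{E}$ with distinct residues and $y \in 1 + \maxid_{E}$ such that $1 + \alpha^{p} x = y^{p} (1 + \beta^{p} x)$. Then $x (\alpha - \beta y)^{p} \equiv (y - 1)^{p} \bmod p$, so $x$ is a $p$-th power modulo $p$. If $x$ is a unit, apply this to $x \gamma^{p}$ with $0 < p v(\gamma) < v(p)$. It shows that $x$ is the sum of a $p$-th power and an element of $\maxid_{E}$. Thus Frobenius is surjective on $\Order_{E} / p$.
\end{proof}


\section{Embeddings at the maximal ramification break}
\label{Sect:If}
Assertion (\ref{Main:If}) of Theorem \ref{Thm:Main} is a consequence of the following proposition.

\begin{Prop}
	\label{Prop:If}
	Let $E / K$ be an algebraic extension with an $\Order_{K}$-algebra homomorphism $\eta \colon \Order_{L} \to \Order_{E} / \ideal_{E}^{u}$. Then there is a non-empty $G_{E}$-stable subset $\Sigma \subset \Lambda$ such that $I_{E}$ acts trivially on $\Sigma$ and the stabilizer of $\Sigma$ in $P_{K}$ acts transitively on $\Sigma$.
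\end{Prop}

Indeed, $(*)$ says that every finite quotient of the absolute Galois group of $k$ has order prime to $p$. So, under $(*)$, the group $G_{E}$ acts on $\Sigma$ through a group of order prime to $p$ that normalizes a transitive $p$-group. Such a group has a fixed point by Glauberman's lemma, a form of the Schur--Zassenhaus theorem (\cite[Lemma 3.24]{Isa08}). A fixed point is an embedding $L \to E$.

If $v$ is not discrete, $\eta$ need not lift to a point of $W(E)$. To absorb the error in (C), we use the norm
\[
	\nu^{*}(z) = \sup_{w \in V} \min \{\nu(z - J w), \ v(w) + \eps\}
\]
on $C^{r}$. It satisfies $\nu(z) \le \nu^{*}(z) \le v(z) + \eps$. For discrete $v$ we simply have $\nu^{*} = \nu = v$.

\begin{Lem}
	\label{Lem:Norm}
	The norm $\nu^{*}$ has the following properties.
	\begin{enumerate}
		\item \label{Norm:Split}
		If $\nu^{*}(z^{i}) \ge u$ for all $i$, then $Y(z^{1}, \dots, z^{j})$ is split over the open unit polydisc.
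		\item \label{Norm:Lift}
		If $\ell \in U$ is congruent to $\eta$ modulo $\ideal_{C}^{u - \eps}$, then $\nu^{*}(f(\ell)) \ge u$.
		\item \label{Norm:Galois}
		If $F$ and $\sigma$ are as in Lemma \ref{Lem:Trans} and $z \in F^{r}$, then
		\[
			\nu^{*}(\sigma z - z) \ge \nu^{*}(z) + \min \{\delta', \delta - 2 \eps\}.
		\]
	\end{enumerate}
\end{Lem}

\begin{proof}
For discrete $v$, all three assertions are immediate from Propositions \ref{Prop:Eq} and \ref{Prop:Finite} and Lemma \ref{Lem:Trans}. So assume that $v$ is not discrete. Let $\ell \in U$ and $v(w) \ge u - \eps$. Then $\ell - w \in U$. Expanding the quadratic map $f$, we find that $f(\ell - w) - f(\ell) + J w$ has valuation $\ge v(w) + \delta$. Hence
\begin{equation}
	\label{Eq:Taylor}
	\nu \bigl( f(\ell - w) - f(\ell) + J w \bigr) \ge u + \delta - 2 \eps > u.
\end{equation}

(\ref{Norm:Split}).
The covering is defined since $\nu(z^{i}) \ge u - 2 \eps$. By scaling, it suffices to show that it is split when $\nu^{*}(z^{i}) > u$ for all $i$. Choose $w_{i}$ with $v(w_{i}) \ge u - \eps$ and $\nu(z^{i} - J w_{i}) > u$. By \eqref{Eq:Taylor} and Proposition \ref{Prop:Eq} (\ref{Eq:Value}), the morphism $(\ell, s) \mapsto \ell - \sum s_{i} w_{i}$ satisfies the hypothesis of Proposition \ref{Prop:Finite}.

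(\ref{Norm:Lift}).
For $0 < t \le \eps$, let $\ell_{t}$ be given by (C) and put $w = \ell - \ell_{t}$. Then $v(w) \ge u - \eps$ and $\nu(f(\ell_{t})) \ge u - t$. By \eqref{Eq:Taylor} we get $\nu(f(\ell) - J w) \ge u - t$. Now let $t \to 0$.

(\ref{Norm:Galois}).
Let $t > 0$. By (A), each of the norms $\nu$ on $C^{r}$ and $v + \eps$ on $V$ differs by at most $t$ from the norm attached to a lattice defined over $\Order_{L}$. Since $J$ is defined over $L$ and the sum of two such lattices is another one, the same holds for $\nu^{*}$. That is, there is $g \in \mathrm{GL}_{r}(L)$ such that $\nu^{*}(z)$ and $v(g z)$ always differ by at most $t$. In particular $v(g) \ge -\eps - t$. As $\sigma \omega \in U$ and $v(K^{\times})$ is dense, we have $v(\sigma x - x) \ge v(x) + \delta$ for $x \in L$. In the identity
\[
	g (\sigma z - z) = \bigl( \sigma(g z) - g z \bigr) - (\sigma g - g) \sigma z,
\]
the first term on the right has valuation $\ge \nu^{*}(z) - t + \delta'$. The second has valuation $\ge \delta - \eps - t + v(z) \ge \nu^{*}(z) + \delta - 2 \eps - t$. Now let $t \to 0$.
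\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:If}]
Take $\ell \in W(E)$ as in (C) with $t = \eps$. After conjugation we may assume $\ell \in U$, so that $G_{E}$ stabilizes $U$. Put $z = f(\ell) \in E^{r}$. By Lemma \ref{Lem:Norm} and Propositions \ref{Prop:Etale} and \ref{Prop:Disc} (\ref{Disc:Etale}), the reduction of $Y(z)$ is a finite \'etale covering of $\A^{1}_{\kbar}$. Let $Y_{0}$ be the component of $Y(z)$ containing $(\ell, 1)$, and let $\Sigma$ be its fiber over $0$. Both are stable under $G_{E}$. The group $I_{E}$ acts on the connected \'etale covering $\tilde{Y}_{0}$ by deck transformations with a fixed point. Hence it acts trivially on $\tilde{Y}_{0}$ and on $\Sigma$.

Let $\omega_{1}, \omega_{2} \in \Sigma$. To apply Lemma \ref{Lem:Trans}, we first replace $z$ by a vector $z_{0}$ with separable coordinates and $\nu^{*}(z - z_{0}) > u$. This is harmless for the following reason. Suppose that $\nu^{*}(y) \ge u$ and $\nu^{*}(y' - y) > u$, and choose $\beta$ with $v(\beta) > 0$ and $\nu^{*}((y' - y) / \beta) \ge u$. Apply Proposition \ref{Prop:Disc} (\ref{Disc:Lines}) to $Y(y, (y' - y) / \beta)$ with $a = (1, 0)$ and $a = (1, \beta)$. It shows that $Y(y)$ and $Y(y')$ define the same partition of $\Lambda \cap U$.

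Now take $F$ containing the coordinates of $z_{0}$, and take $\sigma \in P_{K}$ with $\sigma \omega_{1} = \omega_{2}$ as in Lemma \ref{Lem:Trans}. By Lemma \ref{Lem:Norm} (\ref{Norm:Galois}) and the preceding paragraph, $Y(z)$, $Y(z_{0})$ and $Y(\sigma z_{0})$ define the same partition. So $\sigma$ preserves this partition. Since $\sigma \Sigma$ meets $\Sigma$, we get $\sigma \Sigma = \Sigma$.
\end{proof}

\begin{Rmk}
Proposition \ref{Prop:If} shows that, for any $k$, a homomorphism $\Order_{L} \to \Order_{E} / \ideal_{E}^{u}$ forces a wild extension $L$ to embed into a finite unramified extension of $E$. For Galois extensions of complete discrete valuation fields with perfect residue field, this is contained in \cite[Remark 5.3]{SY}.
\end{Rmk}


\section{Construction of fields violating \FonP{m}}
\label{Sect:OnlyIf}
In this section we prove the remaining assertions of Theorem \ref{Thm:Main}. Choose a topologically finitely generated closed subgroup $H$ of the stabilizer of $U$ in $P_{K}$, having the same image in $\Sym(\Lambda)$ as this stabilizer. Let $E_{0}$ be its fixed field.

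\begin{Lem}
	\label{Lem:Line}
	There is $z \in E_{0}^{r}$ such that $Y(z)$ is not split but is split over the open unit disc, and such that $\nu(z) \ge u - \eps$. If $L / K$ is defectless, we can arrange that $\nu(z) \ge u$.
\end{Lem}

\begin{proof}
By Propositions \ref{Prop:NonSplit} and \ref{Prop:Disc} (\ref{Disc:Radius}), there are $m \ge u - \delta + \eps$ and $\beta_{i}$ of valuation $m + \kappa_{i}$ such that $Y(\beta_{1} \e_{1}, \dots, \beta_{r} \e_{r})$ is not split but is split over the open unit polydisc. By Proposition \ref{Prop:NonSplit} again, $m \ge u$. Proposition \ref{Prop:Disc} (\ref{Disc:Lines}) gives $a \in \Order_{C}^{r}$ such that $z = \sum a_{i} \beta_{i} \e_{i}$ has the required splitting properties. Only the valuations of the $\beta_{i}$ and the residues of the $a_{i}$ matter. By Lemma \ref{Lem:Perfectoid}, we may therefore choose first the $\beta_{i}$ and then the $a_{i}$ in $E_{0}$. The bounds on $\nu(z)$ follow from the definition of the $\kappa_{i}$.
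\end{proof}

Fix such a $z$ and put $Y = Y(z)$. Choose a connected component $Y_{0}$ of degree $> 1$ and a point $\omega_{1}$ of its fiber over $0$. Let $H_{1} \subset H_{0}$ be the stabilizers in $H$ of $\omega_{1}$ and of $Y_{0}$, respectively. By Lemma \ref{Lem:Trans} and the choice of $H$, the group $H_{0}$ is transitive on the fiber of $Y_{0}$ over $0$. Hence $\tilde{Y}_{0} \to \A^{1}_{\kbar}$ is an \'etale Galois covering, and its group is the non-trivial $p$-group $H_{0} / H_{1}$. Let $E_{1}$ be the fixed field of $H_{0}$. Lemma \ref{Lem:Perfectoid} applies to it, since $H_{0}$ is open in $H$.

\begin{Lem}
	\label{Lem:NoEmb}
	Let $E / K$ be algebraic. If the image of $G_{E}$ in $\Sym(\Lambda)$ contains the images of $H_{1}$ and of an element of $H_{0} \setminus H_{1}$, then there is no $K$-embedding $L \to E$.
\end{Lem}

\begin{proof}
The image $P$ of $P_{K}$ in $\Sym(\Lambda)$ is normal in a transitive group. So all point stabilizers in $P$ have the same order. An element of $P_{K}$ that fixes $\omega_{1}$ stabilizes $U$, so the image of $H_{1}$ is one of these stabilizers. Thus the image of $G_{E}$ contains a subgroup of $P$ that is too large to fix a point.
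\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} for $m < u$]
Choose $\eps < u - m$ in the above. Since $\nu(z) > u - \delta$, the equation $f(\ell) = s z$ extends $Y$ to a finite \'etale covering of a disc $|s| \le \rho_{0}$ with $\rho_{0} > 1$. We take $\log \rho_{0} < u - \eps - m$, so that $\mu(\ell) \ge m$ on this covering. By Lemma \ref{Lem:NoEmb}, it suffices to find an $E_{1}$-point on it. We do so by constructing a function over $E_{1}$ whose number of zeros is prime to $p$, averaging as in Tate \cite{Tat67}.

The curve $\tilde{Y}_{0}$ has a single point at infinity. Otherwise an inertia group at infinity would lie in a proper normal subgroup of the $p$-group $H_{0} / H_{1}$, and $\mathbb{P}^{1}_{\kbar}$ would have a non-trivial connected \'etale covering. By Riemann--Roch, there is a regular function $\tilde{T}$ on $\tilde{Y}_{0}$ whose pole at this point has order $d$ prime to $p$. Extend it by $1$ to the other components of $\tilde{Y}$. A $p$-group acts trivially on a one-dimensional $\kbar$-vector space. So for $\sigma \in H_{0}$, the function $(\sigma \tilde{T} - \tilde{T}) / \tilde{T}$ vanishes at all points at infinity of $\tilde{Y}$.

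Lift $\tilde{T}$ to a polynomial function $T$ on $W \times \A^{1}$ with coefficients in a finite Galois extension $E' / E_{1}$. Let $N$ denote the norm from the covering to the disc $|s| \le \rho_{0}$. The reduction of $N(T)$ is a polynomial of degree $d$. For $\sigma \in \Gal(E' / E_{1})$, the polynomial $N(X T - (\sigma T - T))$ in $X$ has leading coefficient $N(T)$, and its other coefficients reduce to polynomials of degree $< d$. Choose $\rho \in |C^{\times}|$ with $1 < \rho \le \rho_{0}$ close enough to $1$. Then $N(T)$ has exactly $d$ zeros in $|s| \le \rho$, and the other coefficients are strictly smaller than $N(T)$ for the Gauss norm of radius $\rho$. Hence $|\sigma T - T| < |T|$ at the finitely many points over the Gauss point of radius $\rho$.

By Lemma \ref{Lem:Perfectoid}, we can choose $\lambda \in E'$ of trace $1$ with $|\lambda|$ so close to $1$ that
\[
	T' = \sum_{\sigma \in \Gal(E' / E_{1})} \sigma(\lambda T) = T + \sum_{\sigma} \sigma(\lambda) (\sigma T - T)
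\]
satisfies $|T' - T| < |T|$ at these points. Then $N(T')$ also has exactly $d$ zeros in $|s| \le \rho$. So $T'$ has $d$ zeros over this disc, counted with multiplicity. They are isolated solutions of algebraic equations over $E_{1}$, and they are permuted by the pro-$p$ group $H_{0}$. Since $p \nmid d$, one of them is fixed, and it is an $E_{1}$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Main} (\ref{Main:OnlyIf})]
Suppose that $L / K$ is defectless and that $(*)$ fails. We have $\mu(\ell) \ge u$ on $Y$. So it suffices to find a point of $Y$ over a field $E$ as in Lemma \ref{Lem:NoEmb}.

A quotient of order $p$ of $H_{0} / H_{1}$ gives a function $\tau$ on $\tilde{Y}_{0}$ with $\tau^{p} - \tau = g(s)$, where $g \in \kbar[s]$ has positive degree prime to $p$. Lift $\tau$ to a polynomial function $T$ over $\Kbar$. Choose a finite extension $K_{1} / K$ in $E_{1}$ such that $z \in K_{1}^{r}$, the group $G_{K_{1}}$ stabilizes $U$ and $Y_{0}$, and the residue field $k_{1}$ contains the coefficients of $g$. Let $K_{2}$ be a finite extension of $K_{1}$ containing all conjugates of $L$ and the coefficients of $T$.

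A Sylow $p$-subgroup of the absolute Galois group of $k$ is free pro-$p$ (\cite[Chapter II, \S 2.2]{Ser02}). It is non-trivial since $(*)$ fails, and so it is infinite. After enlarging $K_{2}$, we may therefore assume that its residue field $k_{2}$ contains an element $b$ for which $X^{p} - X - b$ is irreducible. Replacing $b$ by some $b^{p^{i}}$, we may assume that $b$ lies in the separable closure $k'$ of $k_{1}$ in $k_{2}$.

The polynomial $g - b$ has a root $\bar{s}$ of degree prime to $p$ over $k'$. This root is separable over $k_{1}$ and has the same degree over $k_{2}$ as over $k'$. Lift it to an element $s$ generating the unramified extension of $K_{1}$ with residue field $k_{1}(\bar{s})$. Then $H_{0}$ fixes $s$, and $X^{p} - X - b$ remains irreducible over the residue field $k_{2}(\bar{s})$ of $K_{2}(s)$.

Let $y = (\ell, s)$ be a point of $Y_{0}$ over $s$. It is algebraic, and we put $E = K_{1}(y)$. The residue of $T(y)$ is a root of $X^{p} - X - b$. So some $\phi \in G_{K_{2}(s)}$ moves $y$. The group $H_{0} / H_{1}$ acts simply transitively on the fiber of $Y_{0}$ over $s$. Hence $H_{1} \subset G_{E}$, and $\sigma \phi \in G_{E}$ for some $\sigma \in H_{0} \setminus H_{1}$. Since $\phi$ acts trivially on $\Lambda$, Lemma \ref{Lem:NoEmb} applies to $E$. This completes the proof of Theorem \ref{Thm:Main}.
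\end{proof}


\section{An extension with defect}
\label{Sect:Defect}
We now prove Theorem \ref{Thm:Defect}. The field $K$ will contain elements $x$, $y$ such that $y$ is approximated by polynomials in $x$, while the derivatives of these polynomials approximate no element of $\Kbar$.

Let $F = \F_{p}(t^{1 / p^{\infty}})$ with $v(t) = 1$, and put $e_{i} = 1 - p^{-i}$ for $i \ge 1$. Enumerate the non-zero polynomials in $F[X, Y, Z]$ as $R_{1}, R_{2}, \dots$. We define $\gamma_{i} \in \Order_{F}[X]$ inductively, starting from $\gamma_{1} = X^{p + 1}$. Given $\gamma_{i}$, write
\[
	R_{i}(X, \ \gamma_{i} + t^{e_{i}} Y, \ \gamma_{i}' + t^{e_{i}} Z) = c_{i} S_{i}(X, Y, Z),
\]
where $c_{i} \in F^{\times}$ and $S_{i} \in \Order_{F}[X, Y, Z]$ has non-zero reduction $\bar{S}_{i}$. Choose $g_{i} \in \F_{p}[X]$ with $\bar{S}_{i}(X, g_{i}, g_{i}') \ne 0$. This is possible because the pairs $(g, g') = (h_{0}^{p} + X h_{1}^{p}, h_{1}^{p})$, with $h_{0}, h_{1} \in \F_{p}[X]$, are Zariski dense in the plane over $\F_{p}(X)$. Put $\gamma_{i + 1} = \gamma_{i} + t^{e_{i}} g_{i}$.

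Give $F(x)$ the Gauss valuation. In a spherically complete extension, there are $y$ and $y'$ with
\begin{equation}
	\label{Eq:Limit}
	v(y - \gamma_{i}(x)) \ge e_{i}, \qquad v(y' - \gamma_{i}'(x)) \ge e_{i} \qquad \text{for all } i.
\end{equation}
For any such pair, in any valued extension of $F(x)$, the element $c_{i}^{-1} R_{i}(x, y, y')$ is a unit with residue $\bar{S}_{i}(\bar{x}, g_{i}(\bar{x}), g_{i}'(\bar{x}))$. So $x$, $y$, $y'$ are algebraically independent over $F$.

Fix $y$, and let $K$ be the henselization of $F(x, y)$. Its value group is $\Z[1 / p]$, its residue field is $\F_{p}(\bar{x})$, and no $y' \in \Kbar$ satisfies \eqref{Eq:Limit}. Put $y_{i} = t^{-e_{i}} (y - \gamma_{i}(x)) \in \Order_{K}$ and $\wp(X) = X^{p} - t^{p - 1} X$. Define
\[
	L = K(a, b), \qquad \wp(a) = x, \quad \wp(b) = y.
\]
No non-trivial $\F_{p}$-linear combination of $\bar{x}$ and $\bar{y} = \bar{x}^{p + 1}$ is a $p$-th power in $\F_{p}(\bar{x})$. By Artin--Schreier theory, $L / K$ is Galois with group $(\Z / p)^{2}$, and each of its subextensions of degree $p$ has inseparable residue extension. The same holds if $x$ and $y$ are replaced by elements of $\Order_{K}$ with the same residues.

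By Theorem \ref{Thm:Main} (\ref{Main:Threshold}), the following proposition gives $u_{L / K} = p$, and so it proves Theorem \ref{Thm:Defect}.

\begin{Prop}
	The extension $L / K$ satisfies \FonP{m} for $m = p$ and for no $m < p$.
\end{Prop}

\begin{proof}
Let $\Gamma_{i}$ be obtained from $\gamma_{i}$ by taking $p$-th roots of the coefficients. Since $e_{i} < p - 1$, we have
\begin{equation}
	\label{Eq:Phi}
	\wp \bigl( \Gamma_{i}(X) + t^{e_{i} / p} Y \bigr) - \gamma_{i}(\wp(X)) = t^{e_{i}} \Phi_{i}(X, Y)
\end{equation}
with $\Phi_{i} \in \Order_{F}[X, Y]$ monic in $Y$. The element $b_{i} = t^{-e_{i} / p} (b - \Gamma_{i}(a))$ satisfies $\Phi_{i}(a, b_{i}) = y_{i}$, so it lies in $\Order_{L}$.

Let $\eta \colon \Order_{L} \to \Order_{E} / \ideal_{E}^{p}$ be an $\Order_{K}$-algebra homomorphism. Lift $\eta(a)$, $\eta(b)$, $\eta(b_{i})$ to $\hat{a}, \hat{b}, \hat{b}_{i} \in \Order_{E}$. The elements $\xi = \wp(\hat{a}) - x$ and $\zeta = \wp(\hat{b}) - y$ have valuation $\ge p$. Modulo $t^{p}$, we have $\hat{b} \equiv \Gamma_{i}(\hat{a}) + t^{e_{i} / p} \hat{b}_{i}$ and $\Phi_{i}(\hat{a}, \hat{b}_{i}) \equiv y_{i}$. Also $\wp(t^{p} \Order_{E}) \subset t^{p + 1} \Order_{E}$. Hence \eqref{Eq:Phi} gives
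\[
	y + \zeta - \gamma_{i}(x + \xi) \equiv y - \gamma_{i}(x) \mod t^{p + e_{i}}.
\]
It follows that $v(\zeta - \gamma_{i}'(x) \xi) \ge p + e_{i}$ for all $i$. If $v(\xi) = p$, then $y' = \zeta / \xi \in \Kbar$ satisfies \eqref{Eq:Limit}, which is impossible. So $v(\xi) > p$, and then $v(\zeta) > p$. By Hensel's lemma, $\xi$ and $\zeta$ lie in $\wp(E)$. Hence so do $x$ and $y$, and $L \subset E$. This proves \FonP{p}.

Now let $m = p - p^{-j}$ with $j \ge 1$. Define an $F$-algebra endomorphism $\iota$ of $F[x, y]$ by
\[
	\iota(x) = x + t^{p} x, \qquad \iota(y) = y + t^{p} x \gamma_{j}'(x).
\]
Since $v(\gamma_{j}'(x) - \gamma_{i}'(x)) \ge \min \{e_{i}, e_{j}\}$, we have $v(\iota(y_{i}) - y_{i}) \ge m$ for all $i$. By construction, every non-zero $R \in F[x, y]$ is a constant times a unit of $\Order_{K}$ that lies in some $\Order_{F}[x, y_{i}]$. Therefore $v(\iota(R) / R - 1) \ge m$. By the universal property of henselization, $\iota$ extends to an endomorphism of the valued field $K$ that induces the identity on $\Order_{K} / \ideal_{K}^{m}$.

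Let $E = K(\hat{a}, \hat{b})$ with $\wp(\hat{a}) = \iota(x)$ and $\wp(\hat{b}) = \iota(y)$. Then $\iota$ extends to a field homomorphism $L \to E$, which induces an $\Order_{K}$-algebra homomorphism $\Order_{L} \to \Order_{E} / \ideal_{E}^{m}$. If $L \subset E$, then $E$ contains the root $(\hat{a} - a) / t$ of $X^{p} - X - x$. This root generates an unramified extension of $K$ of degree $p$, whereas every subextension of $E / K$ of degree $p$ has inseparable residue extension. Thus \FonP{m} fails. As $j$ is arbitrary, it fails for all $m < p$.
\end{proof}


\begin{thebibliography}{BGR84}

\bibitem[AS02]{AS02}
A. Abbes and T. Saito,
\emph{Ramification of local fields with imperfect residue fields},
Amer. J. Math. \textbf{124} (2002), 879--920.

\bibitem[Ber93]{Ber93}
V. G. Berkovich,
\emph{\'Etale cohomology for non-Archimedean analytic spaces},
Publ. Math. IH\'ES \textbf{78} (1993), 5--161.

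\bibitem[Bos77]{Bos77}
S. Bosch,
\emph{Eine bemerkenswerte Eigenschaft der formellen Fasern affinoider R\"aume},
Math. Ann. \textbf{229} (1977), 25--45.

\bibitem[BGR84]{BGR84}
S. Bosch, U. G\"untzer and R. Remmert,
\emph{Non-Archimedean analysis},
Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[Fon85]{Fon85}
J.-M. Fontaine,
\emph{Il n'y a pas de vari\'et\'e ab\'elienne sur $\Z$},
Invent. Math. \textbf{81} (1985), 515--538.

\bibitem[GR03]{GR03}
O. Gabber and L. Ramero,
\emph{Almost ring theory},
Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Isa08]{Isa08}
I. M. Isaacs,
\emph{Finite group theory},
Grad. Stud. Math. 92, Amer. Math. Soc., 2008.

\bibitem[KT19]{KT}
K. Kato and V. Thatte,
\emph{Upper ramification groups for arbitrary valuation rings},
arXiv:1909.09832.

\bibitem[Mae26]{Mae26}
M. Maex,
\emph{The integral (log) cotangent complex of extensions of valued fields},
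arXiv:2604.01992.

\bibitem[Sai20]{Sai20}
T. Saito,
\emph{Graded quotients of ramification groups of local fields with imperfect residue fields},
arXiv:2004.03768.

\bibitem[Sch12]{Sch12}
P. Scholze,
\emph{Perfectoid spaces},
Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\bibitem[Ser02]{Ser02}
J.-P. Serre,
\emph{Galois cohomology},
Springer, 2002.

\bibitem[SY10]{SY}
T. Suzuki and M. Yoshida,
\emph{Fontaine's property $(\mathrm{P}_{m})$ at the maximal ramification break},
arXiv:1012.2935.

\bibitem[Tat67]{Tat67}
J. Tate,
\emph{$p$-divisible groups},
Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Yos10]{Yos10}
M. Yoshida,
\emph{Ramification of local fields and Fontaine's property $(\mathrm{P}_{m})$},
J. Math. Sci. Univ. Tokyo \textbf{17} (2010), 247--265.

\end{thebibliography}

\end{document}
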